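\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\id}{\mathrm{id}}

\begin{document}
\title[Mixed Equilibria of Every Index]{Mixed Equilibria of Every Index: an elementary construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pahl proved that each integer occurs as the index of an isolated completely mixed equilibrium of some three-player game. His proof combines Datta's universality theorem with the Eisenbud--Levine signature formula. We give a short proof that needs neither: we write down the game and compute the index with one straight-line homotopy. Positive, negative and zero indices are treated at once.
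\end{abstract}

\maketitle

\section{Introduction}

The index is an integer attached to an isolated Nash equilibrium, or to a component of equilibria, by viewing equilibria as fixed points. It matters in refinement theory because an equilibrium of non-zero index survives all small perturbations of the payoffs (cf.\ \citealp{KR1994}). An isolated fixed point of a planar map can have any index, as the powers of $z$ and $\bar z$ show. The equations of a game are much more special: those of each player omit her own variables and are affine in the variables of each opponent. Does this structure limit the values of the index?

For components of equilibria it does not, even with two players \citep{GSS2004}. For isolated completely mixed equilibria the question was settled by \citet{LP2026}, whose main theorem says that three players suffice to obtain all integers. The closest antecedent is \citet[Section 4]{RD2003}. She remarks that her universality construction, applied to $z\mapsto z^n$ with $n\in\mathbb N$, gives equilibria of arbitrary topological degree, but she does not verify that the index of the equilibrium equals the degree of the planar map.

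That verification is the substance of Pahl's proof. He encodes $z^k$, $\bar z^k$ or $(x^2,y)$ in a game by Datta's theorem, and identifies the local algebra of the indifference equations with that of the planar map. The degree is then carried across by the formulas of \citet{EL1977}, which requires a passage from smooth germs to formal power series, and a comparison of Jacobian classes to fix the sign. Finally, two homotopies starting from Nash's map identify this degree with the index.

The contribution of this paper is a direct proof of the same theorem (Theorem \ref{main}). We regard mixed strategies as complex vectors, with player 3 choosing a single number $z$. Indifference of player 1 forces player 2 to play the powers of $z$. Indifference of player 2 forces player 1 to play the powers of $\bar z$. The monomial $z^a\bar z^b$ is then the product of one coordinate of player 1 and one of player 2, so it can serve as the indifference condition of player 3. A single homotopy shows that the index is $a-b$. The whole proof consists of Lemma \ref{lem} and the argument following Theorem \ref{main}. Beyond the definition of the index, it uses only textbook properties of the Brouwer degree.

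Several ingredients are borrowed. Complex powers are the model maps in both \citet{RD2003} and \citet{LP2026}. Datta generates powers by a bilinear recursion in the proof of her Theorem 6, and shares a recursion between two players in the proof of her Theorem 7. Lemma \ref{lem} is known (a version is in Section 3 of \citealp{LP2026}), and we prove it with the nearest-point map of \citet{GPS1993}. What we add is the particular game and the homotopy, which together make the universality theorem and all of the algebra unnecessary.

Section \ref{SEC2} fixes definitions and proves the lemma. Section \ref{SEC3} proves the theorem. Section \ref{SEC4}, on which nothing else depends, replaces $z^a\bar z^b$ by any planar polynomial map and gives a short proof of Pahl's second theorem, on payoff-robustness. Section \ref{SEC5} concludes.

\subsection{A motivating example}\label{motivating}
Three players each name a residue modulo $3$. Each of players 1 and 2 gains one unit if she matches player 3, and loses one unit if she matches the other. Player 3 loses one unit if her residue is the sum of the other two.

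Represent the residue $k$ by $e^{2\pi ik/3}$, and a mixed strategy by its mean. The players then choose points $x,y,z$ of a triangle in $\C$. Write $\langle u,v\rangle=\operatorname{Re}(u\bar v)$. For cube roots of unity $u$ and $v$, the number $\frac13+\frac23\langle u,v\rangle$ is $1$ if $u=v$ and $0$ otherwise. The expected payoffs are therefore
\[
\tfrac23\langle x,z-y\rangle,\qquad \tfrac23\langle y,z-x\rangle,\qquad -\tfrac13-\tfrac23\langle z,xy\rangle,
\]
and the indifference conditions are
\begin{equation}\label{system}
y-z=0,\qquad x-z=0,\qquad xy=0.
\end{equation}
The first two equations turn the third into $z^2=0$. This suggests that uniform randomization is an equilibrium of index $2$, which Example \ref{ex} confirms.

\section{Preliminaries}\label{SEC2}

\subsection{Topological preliminaries}
Let $W\subset\R^d$ be open and let $F:W\to\R^d$ be continuous with a compact set of zeros. The Brouwer degree $\deg(F,W)$ is an integer that vanishes if $F$ has no zero, and is unchanged when $W$ shrinks to a smaller open neighborhood of the zeros. In particular, an isolated zero $v$ has a degree $\deg(F,v)$. We use the following properties (see \citealp{D1972}, IV.5 and VII.5).
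\begin{enumerate}
\item[(D1)] If a homotopy $H:[0,1]\times W\to\R^d$ has a compact set of zeros, then $\deg(H_0,W)=\deg(H_1,W)$.
\item[(D2)] The degree of a Cartesian product of maps is the product of their degrees.
\item[(D3)] The degree of an invertible linear map is the sign of its determinant. If $d=2$, then $\deg(F,v)$ is the winding number of $F$ along a small counterclockwise circle around $v$.
\end{enumerate}
We identify $\C^m$ with $\R^{2m}$, so that the Euclidean inner product is $\langle u,v\rangle=\operatorname{Re}\sum_j u_j\bar v_j$.

\subsection{Finite games and the index}
If player $i$ has $d_i+1$ pure strategies, identify them with the vertices of any $d_i$-dimensional simplex $\Sigma_i\subset\R^{d_i}$. Through barycentric coordinates, her mixed strategies are the points of $\Sigma_i$, and the completely mixed ones are the interior points. Put $\Sigma=\prod_i\Sigma_i\subset\R^d$, where $d=\sum_i d_i$.

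Expected payoffs $G_i$ are \emph{multiaffine}, that is, affine over $\R$ in each player's strategy. Conversely, a multiaffine function is the mixed extension of its values at the vertices of $\Sigma$, so any list $G=(G_i)_i$ of multiaffine functions is a finite game. Define $p=(p_i)_i:\R^d\to\R^d$ by $p_i=-\nabla_{\sigma_i}G_i$. Then
\begin{equation}\label{loss}
G_i(\sigma)-G_i(\tau_i,\sigma_{-i})=\langle p_i(\sigma),\tau_i-\sigma_i\rangle\qquad\text{for all }\tau_i\in\Sigma_i .
\end{equation}

\begin{definition}
A \emph{Nash map} assigns to each game $G$ on $\Sigma$ a map $f_G:\Sigma\to\Sigma$ whose fixed points are exactly the equilibria of $G$, with $f_G(\sigma)$ jointly continuous in $(G,\sigma)$. The \emph{index} of an isolated completely mixed equilibrium $\sigma^*$ is $\deg(\id-f_G,\sigma^*)$.
\end{definition}

This is the usual definition, and the one in \citet{LP2026}. It does not depend on the Nash map \citep{DG2000}. Nor does it depend on the simplices: in coordinates centered at $\sigma^*$, another choice conjugates $\id-f_G$ by an invertible linear map.

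\begin{lemma}\label{lem}
The completely mixed equilibria of $G$ are the zeros of $p$ in the interior of $\Sigma$. If such a zero $\sigma^*$ is isolated, then it is an isolated equilibrium, of index $\deg(p,\sigma^*)$.
\end{lemma}

\begin{proof}
By \eqref{loss}, $\sigma\in\Sigma$ is an equilibrium if and only if $\langle p(\sigma),\tau-\sigma\rangle\ge0$ for all $\tau\in\Sigma$. For interior $\sigma$ this means $p(\sigma)=0$, which gives the first claim and the isolation. In general, the same inequalities say that $\sigma$ is the point of $\Sigma$ nearest to $\sigma-p(\sigma)$. So, if $r:\R^d\to\Sigma$ is the nearest-point retraction, $f_G(\sigma)=r(\sigma-p(\sigma))$ is a Nash map. Near $\sigma^*$ we have $\sigma-p(\sigma)\in\Sigma$, and hence $\id-f_G=p$.
\end{proof}

\section{Equilibria of Every Index}\label{SEC3}

\begin{theorem}[\citealp{LP2026}]\label{main}
For every $n\in\mathbb Z$, some finite three-player game has an isolated completely mixed equilibrium of index $n$.
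\end{theorem}

\begin{proof}
Write $n=a-b$ with integers $a,b\ge0$, not both zero, and let $m=\max\{a,b\}$. Take full-dimensional simplices $\Sigma_1,\Sigma_2\subset\C^m$ and $\Sigma_3\subset\C$, each with $0$ in its interior. Denote their points by $x=(x_1,\dots,x_m)$, $y=(y_1,\dots,y_m)$ and $z$, and set $x_0=y_0=1$. The payoffs
\begin{equation}\label{game}
G_1=\sum_{j=1}^m\langle x_j,\,zy_{j-1}-y_j\rangle,\qquad
G_2=\sum_{j=1}^m\langle y_j,\,\bar zx_{j-1}-x_j\rangle,\qquad
G_3=-\langle z,\,y_ax_b\rangle
\end{equation}
are multiaffine, so they define a finite game. Its map $p$ is the end $H_1$ of the homotopy
\[
H_t(x,y,z)=\Big((y_j-tzy_{j-1})_{j=1}^m,\ \ (x_j-t\bar zx_{j-1})_{j=1}^m,\ \ t\,y_ax_b+(1-t)z^a\bar z^b\Big).
\]

For every $t\in[0,1]$ the origin is a zero of $H_t$, and it is the only one. Indeed, at a zero the first two blocks give $y_j=(tz)^j$ and $x_j=(t\bar z)^j$ for $j=1,\dots,m$. The last equation then reads
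\[
(t^{a+b+1}+1-t)\,z^a\bar z^b=0 .
\]
The first factor is positive, so $z=0$, and then $x=y=0$.

By Lemma \ref{lem} and (D1), the origin is an isolated completely mixed equilibrium whose index is the degree of
\[
H_0(x,y,z)=(y,\,x,\,z^a\bar z^b).
\]
The exchange $(x,y)\mapsto(y,x)$ consists of $2m$ transpositions of real coordinates, so its determinant is $+1$. The map $z\mapsto z^a\bar z^b$ sends $\rho e^{i\theta}$ to $\rho^{a+b}e^{i(a-b)\theta}$, so its winding number is $a-b$. By (D2) and (D3), the index is $a-b=n$.
\end{proof}

\begin{remark}
The origin is the only completely mixed equilibrium of \eqref{game}. The players have $2m+1$, $2m+1$ and $3$ pure strategies, and one can take $m=\max\{|n|,1\}$. By comparison, Theorem 5 of \citet{RD2003}, as applied in \citet{LP2026}, gives two of the players on the order of $n^2$ strategies. If the vertices of each simplex are the real unit vectors and minus their sum, all payoffs are integers.
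\end{remark}

\begin{example}\label{ex}
In the game of subsection \ref{motivating}, $p$ is $\frac23$ times the left-hand side of \eqref{system}. As above, the homotopy $(y-tz,\ x-tz,\ txy+(1-t)z^2)$ vanishes only at the origin. At $t=0$ it is $(y,x,z^2)$, so uniform randomization has index $2$.
\end{example}

\section{Extensions}\label{SEC4}

\subsection{Planar polynomial maps}
Every real polynomial map of the plane can be written as $P(z)=\sum_{j,k=0}^m c_{jk}z^j\bar z^k$, with $m\ge1$ and $c_{jk}\in\C$. Let $G^P$ be the game \eqref{game} with $y_ax_b$ replaced by $\sum_{j,k}c_{jk}y_jx_k$, and put
\[
\gamma(z)=\big((\bar z^j)_{j=1}^m,\ (z^j)_{j=1}^m,\ z\big).
\]

\begin{proposition}\label{planar}
The completely mixed equilibria of $G^P$ are the points $\gamma(\zeta)$ in the interior of $\Sigma$ with $P(\zeta)=0$. If $\zeta$ is an isolated zero of $P$, such an equilibrium is isolated and has index $\deg(P,\zeta)$.
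\end{proposition}

\begin{proof}
The first two blocks of $p$ vanish exactly at the points $\gamma(z)$, and there the last coordinate of $p$ equals $P(z)$. By Lemma \ref{lem}, it only remains to compute $\deg(p,\gamma(\zeta))$. Let $W=\C^{2m}\times B$, where $B$ is an open disc around $\zeta$ containing no other zero of $P$. First deform the last coordinate of $p$ linearly to $P(z)$; this leaves the zeros unchanged. Then deform the first two blocks as in $H_t$; the only zero in $W$ is $\big(((t\bar\zeta)^j)_j,((t\zeta)^j)_j,\zeta\big)$, which traces a compact arc. We end at $(y,x,P(z))$, so (D1)--(D3) give the result.
\end{proof}

\citet{GLP2025} split components into equilibria of indices $\pm1$ by perturbing the payoffs of equivalent games, and \citet{LP2026} raises the possibility of splittings with other indices. Proposition \ref{planar} gives examples. Given any integers $k_1,\dots,k_s$, write $k_l=a_l-b_l$ with $a_l,b_l\ge1$, and let $a=\sum_l a_l$, $b=\sum_l b_l$ and $m=\max\{a,b\}$. For $\varepsilon>0$ put
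\[
P_\varepsilon(z)=\prod_{l=1}^s(z-l\varepsilon)^{a_l}(\bar z-l\varepsilon)^{b_l}.
\]
As $\varepsilon\to0$, the game $G^{P_\varepsilon}$ converges to \eqref{game}. For small $\varepsilon$ its completely mixed equilibria are exactly $\gamma(\varepsilon),\dots,\gamma(s\varepsilon)$. They converge to the origin and have indices $k_1,\dots,k_s$.

\subsection{Index and robustness}
An equilibrium is \emph{payoff-robust} if each of its neighborhoods contains an equilibrium of every sufficiently close game. Let $\Sigma_i$ now have vertices $0,e_1,\dots,e_{d_i}$. Up to a translation, $p$ is then the map of payoff differences in \citet{LP2026}, and the hypothesis below is what he calls \emph{monogenic}. We keep his reduction to one variable, but Lemma \ref{lem} lets us omit the local algebras.

\begin{theorem}[\citealp{LP2026}]
Let $\sigma^*$ be an isolated completely mixed equilibrium of a finite game, at which the Jacobian of $p$ has rank at least $d-1$. Then its index lies in $\{-1,0,1\}$, and is non-zero if and only if $\sigma^*$ is payoff-robust.
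\end{theorem}

\begin{proof}
By the inverse function theorem, some $d-1$ scalar components $u$ of $p$, together with one coordinate $w$ of $\sigma-\sigma^*$, form a chart on a neighborhood $U$ of $\sigma^*$. We may assume that $U$ is a ball in this chart, lies in the interior of $\Sigma$, and contains no other zero of $p$. After reordering its components, $p$ takes the form $(u,h(u,w))$. These changes of coordinates alter the degree at most by a sign.

The function $g(w)=h(0,w)$ vanishes only at $0$, and hence so does each map of the homotopy $(u,h(tu,w))$. By Lemma \ref{lem}, (D1) and (D2), the index is $\pm\deg(g,0)$. This is $\pm1$ if $g$ changes sign at $0$, and $0$ otherwise.

If the index is $0$, then $p(U)$ omits the vectors $c=(0,\delta)$ for all $\delta\neq0$ of one sign. Split $c$ into blocks $c_i\in\R^{d_i}$ in the original order. Adding $\langle c_i,\sigma_i\rangle$ to each $G_i$ replaces $p$ by $p-c$, so the new game has no equilibrium in $U$. Letting $\delta\to0$ shows that $\sigma^*$ is not payoff-robust.

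If the index is non-zero, take any closed ball $B\subset U$ centered at $\sigma^*$. For every sufficiently close game, the linear homotopy from $p$ to the corresponding map $p'$ has no zero on $\partial B$. By (D1), $p'$ has a zero in $B$, and this zero is an equilibrium.
\end{proof}

\section{Final Remarks}\label{SEC5}

As \citet{LP2026} notes, three players are necessary in Theorem \ref{main}. With two players $p$ is affine, so an isolated zero is regular and has degree $\pm1$. A third player makes bilinear terms available, and \eqref{game} shows that complex multiplication is the only such operation needed.

We have not tried to minimize the number of strategies. Also, the game that is split in Section \ref{SEC4} depends on the prescribed indices, so our examples do not decide whether the theorem of \citet{GLP2025} holds with arbitrary indices for every component of every game.

\begin{thebibliography}{9}\small

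\bibitem[Datta(2003)]{RD2003}
R.~S. Datta. Universality of Nash equilibria. \emph{Mathematics of Operations Research}, 28(3):424--432, 2003. arXiv:math/0301001.

\bibitem[Demichelis and Germano(2000)]{DG2000}
S.~Demichelis and F.~Germano. On the indices of zeros of Nash fields. \emph{Journal of Economic Theory}, 94(2):192--217, 2000.

\bibitem[Dold(1972)]{D1972}
A.~Dold. \emph{Lectures on Algebraic Topology}. Springer, 1972.

\bibitem[Eisenbud and Levine(1977)]{EL1977}
D.~Eisenbud and H.~I. Levine. An algebraic formula for the degree of a $C^\infty$ map germ. \emph{Annals of Mathematics}, 106(1):19--44, 1977.

\bibitem[Govindan et~al.(2004)]{GSS2004}
S.~Govindan, A.~von Schemde, and B.~von Stengel. Symmetry and $p$-stability. \emph{International Journal of Game Theory}, 32:359--369, 2004.

\bibitem[Govindan et~al.(2025)]{GLP2025}
S.~Govindan, R.~Laraki, and L.~Pahl. O'Neill's theorem for games. \emph{Mathematics of Operations Research}, 2025. arXiv:2312.03392.

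\bibitem[G\"ul et~al.(1993)]{GPS1993}
F.~G\"ul, D.~Pearce, and E.~Stacchetti. A bound on the proportion of pure strategy equilibria in generic games. \emph{Mathematics of Operations Research}, 18(3):548--552, 1993.

\bibitem[Pahl(2026)]{LP2026}
L.~Pahl. Index and robustness of mixed equilibria: an algebraic approach. arXiv:2603.04298, 2026.

\bibitem[Ritzberger(1994)]{KR1994}
K.~Ritzberger. The theory of normal form games from the differentiable viewpoint. \emph{International Journal of Game Theory}, 23:207--236, 1994.

\end{thebibliography}

\end{document}
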